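\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newdefinition{defi}{Definition}
\newcommand{\alg}[1]{\underline{\sf #1}}

\begin{document}

\begin{frontmatter}

\title{Deciding the equivalence of first order algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two algebraic differential equations of order one, with coefficients algebraic over $\mathbb{Q}(x)$. They are equivalent when a transcendental solution of one is an algebraic function of $x$ and of a solution of the other, and strictly equivalent when this relation is birational. Ng\^o, Nguyen, van der Put and Top left open the decision of equivalence, of strict equivalence in genus $0$ and $1$, and of strict equivalence to an autonomous equation. We give algorithms for these three problems in every genus. The main tool is a formal first integral attached to each movable branch point. For an equation of general type, it also bounds the number of transcendental solutions in any differential field of finite transcendence degree, and allows us to compute them.
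\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $k=\overline{\mathbb{Q}}$, let $K$ be the algebraic closure of $k(x)$ with the derivation $\partial=d/dx$, and consider the differential equation
\begin{equation}\tag{E}
P(y,y')=0,\qquad P\in K[Y,Y'] \hbox{ irreducible},\quad \partial P/\partial Y'\neq 0.
\end{equation}
The fraction field of $K[Y,Y']/(P)$ is the function field of a smooth projective curve $T$ over $K$, and $\partial$ extends to a unique derivation $D$ of $K(T)$ with $DY=Y'$. We call \emph{equation} any curve $T$ with a derivation $D$ of $K(T)$ extending $\partial$. A \emph{solution} of $T$ in a differential field $M\supset K$ is a $K$-embedding $\varphi:K(T)\to M$ commuting with the derivations. Thus our solutions are the solutions of (E) which are transcendental over $K$.

Following \cite{NNPT}, we say that
\begin{itemize}
\item $T_1,T_2$ are \emph{equivalent} if $T_1$ has a solution in the algebraic closure of $K(T_2)$;
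\item $T_1,T_2$ are \emph{strictly equivalent} if $K(T_1),K(T_2)$ are isomorphic differential fields over $K$;
\item $T$ is \emph{autonomous} if it is strictly equivalent to an equation with $P\in k[Y,Y']$, that is to $(T_0\times_k K,\partial+\xi_0)$ with $\xi_0\neq 0$ a rational vector field on a curve $T_0$ over $k$.
\end{itemize}
A relation of given degrees is a constructible condition on its constant coefficients, so for our equations nothing changes if relations with complex coefficients are allowed.

In \cite{NNPT}, strict equivalence is decided in genus at least $2$ and between equations with constant coefficients. The authors ask whether it is undecidable in genus $0$ and $1$. They also leave open how to decide equivalence, and how to recognize autonomous equations in genus $0$ and $1$. What is missing each time is a bound on the transformation: its degree in $y$ is unknown, and so are the algebraic functions of $x$ appearing in it.

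Let $t$ be a local parameter at $p\in T(K)$. The \emph{weight} of $p$ is
$$w(p)=\max(0,1-\hbox{ord}_p Dt).$$
The point is \emph{invariant} if $w(p)=0$, and is then an algebraic solution. It is a \emph{pole} if $w(p)\geq 2$, and a solution reaching it then has a movable branch point of order $w(p)$. The equation is \emph{classical} if $K(T)$ contains the differential field of an equation without poles. This means that a rational function of $y,y'$ over $K$, not in $K$, satisfies a Riccati or a Weierstrass equation. Otherwise $T$ is of \emph{general type}, as in \cite{KRS}. We write $W(T)$ for the sum of the weights of the poles.

\begin{thm}\label{thm1}
Given two equations $T_1,T_2$, algorithm \alg{Equivalence} decides whether they are equivalent.
\end{thm}

\begin{thm}\label{thm2}
Given two equations of any genus, algorithm \alg{StrictEquivalence} decides whether they are strictly equivalent. Given one equation, algorithm \alg{Autonomous} decides whether it is autonomous.
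\end{thm}

\begin{thm}\label{thm3}
Let $T$ be of general type and let $L$ be a differential field, finitely generated as a field over $K$, of transcendence degree $n$. Then $T$ has at most $nW(T)$ solutions in the algebraic closure $\overline{L}$, and algorithm \alg{Solutions} returns all of them.
\end{thm}

Equivalence with $y'=0$ is the existence of a rational first integral, so Theorem \ref{thm1} contains the Poincar\'e problem. This case was recently solved by Huang, Liu and Zhang \cite{HLZ}, and we use their theorem. Theorems \ref{thm2} and \ref{thm3} do not depend on it.

Finiteness in Theorem \ref{thm3}, without bound or algorithm, follows from Hrushovski's theorem on equations of order one, which rests on Jouanolou's theorem (see \cite{FM}). For constant coefficients, algebraic relations are described in \cite{HI,NPT} through the orders of a $1$-form, which our weights generalize. The use of movable branch points to restrict the transformations of an equation goes back to Painlev\'e \cite{Pain}.

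Section 2 studies the poles. Theorem \ref{thm3} is proved in section 3. Section 4 decides whether an equation is classical, sections 5 and 6 prove Theorems \ref{thm1} and \ref{thm2}, and section 7 gives examples.\\

Notations: a \emph{constant} is an element killed by $D$, and $T$ is \emph{integrable} if $K(T)$ has a constant outside $k$. The tangent sheaf of $T$ is $\Theta_T$, and $R=\sum (w(p)-1)p$, where the sum is over the poles.

\section{Movable branch points}

In this section, $K$ can be any algebraically closed differential field containing $k(x)$. Let $L$ be finitely generated over $K$, with a derivation $D$ extending $\partial$. A \emph{place} of $L$ is the valuation $v$ of a prime divisor on a normal model of $L$, with ring $O_v$ and uniformizer $\tau$. The derivation $D$ and all $K$-derivations of $L$ extend continuously to the completion, as $O_v$ is a localization of a finitely generated $K$-algebra.

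\begin{defi}
The weight $w(v)$ is the least integer $w\geq 0$ such that $v(Dg/g)\geq -w$ for all $g\in L^*$. The place is \emph{transverse} if $w\geq 1$, $\tau^{w-1}D$ preserves $O_v$ and $\tau^{w-1}D\tau$ is a unit. It is \emph{polar} if $D$ does not preserve $O_v$.
\end{defi}

On a curve this is the weight of the introduction, every non invariant point is transverse, and the polar places are the poles. Let $v'$ lie above $v$ in a finite extension, with ramification index $e$. After an unramified extension of the completions we can take $\tau'^e=\tau$, and then $D\tau'/\tau'=D\tau/(e\tau)$. Thus
\begin{equation}\label{eqw}
w(v')=e\,w(v),\quad \hbox{and } v' \hbox{ is transverse if } v \hbox{ is.}
\end{equation}

\begin{lem}\label{lem1}
Let $v$ be a transverse place of $L$.
\begin{enumerate}
\item[(a)] Reduction is a bijection from the constants of $\hat{O}_v$ to the residue field. The constant $I_v$ reducing to $x$ satisfies $v(I_v-x)=w(v)$.
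\item[(b)] If $\varphi$ is a solution in $L$ of an equation $T$, and $v$ is centered at a non invariant point $p$ of $T$, then $\varphi(I_p)=I_v$.
\item[(c)] If $\varphi,\varphi'$ are two solutions as in (b), of possibly different equations, their images have the same algebraic closure.
\end{enumerate}
\end{lem}

\begin{proof}
The derivation $\delta=D/D\tau$ preserves $\hat{O}_v$ and $\delta\tau=1$. So $\sum_j(-\tau)^j\delta^jg/j!$ is a constant with the same reduction as $g$. Moreover $\delta$ lowers every positive valuation by exactly one, which gives injectivity. As $\delta(I_v-x)=-1/D\tau$ has valuation $w(v)-1$, we get (a). The embedding $\varphi$ extends to the completions, and $\varphi(I_p)$ is a constant reducing to $x$, which gives (b).

For (c), let $t,t'$ be rational local parameters at the two centers $p,p'$, and let $\xi$ be a $K$-derivation of $L$ killing $\varphi(t)$. It kills $\varphi(I_p)=I_v=\varphi'(I_{p'})$. As $dI_{p'}/dt'\neq 0$, it kills $\varphi'(t')$. In characteristic zero, this implies that $\varphi'(t')$ is algebraic over $K(\varphi(t))$.
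\end{proof}

At a pole $p$ of weight $w$, the series $s_p=(I_p-x)^{1/w}$ is a formal local parameter, and $Ds_p=-s_p^{1-w}/w$. Fix a primitive $w$-th root of unity $\zeta$. The $K$-automorphism $\sigma_p:s_p\mapsto \zeta s_p$ of $K((s_p))$ commutes with $D$. It is the monodromy of the solutions around their movable branch point.

\begin{defi}
The pole $p$ is \emph{essential} if $\sigma_p(K(T))$ is not algebraic over $K(T)$.
\end{defi}

The next lemma says that an essential pole cannot be created by an algebraic transformation.

\begin{lem}\label{lem2}
Let $p$ be an essential pole of $T$, let $V$ be a normal projective model of $L$, and let $\varphi$ be a solution of $T$ in a finite extension $L'$ of $L$. There is a place $v$ of $L'$ centered at $p$ and lying above a prime divisor $E$ of $V$. For any such place, $E$ is polar.
\end{lem}

\begin{proof}
Take $u\in K(T)\setminus K$ whose only pole as a function is $p$. Then $\varphi(u)$ is infinite along some prime divisor of the normalization of $V$ in $L'$, which gives $v$.

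Assume $E$ is not polar, so that $w(E)\leq 1$. As $w(v)>0$, relation \eqref{eqw} gives $w(E)=1$, and $E$ is transverse. Embed $L'$, using $v$, in an algebraic closure of the completion $\hat{L}$ at $E$. By Lemma \ref{lem1}, $\varphi(s_p)^{w(p)}=I_E-x$ is a uniformizer of $\hat{L}$. By Eisenstein's criterion, some automorphism $\theta$ over $\hat{L}$ sends $\varphi(s_p)$ to $\zeta\varphi(s_p)$. It preserves the valuation and commutes with $D$, and $\theta\varphi=\varphi\sigma_p$.

Thus $\varphi$ and $\varphi\sigma_p$ are two solutions in a finite extension of $L$, both centered at $p$ at a transverse place. By Lemma \ref{lem1}(c), $\sigma_p(K(T))$ is algebraic over $K(T)$, a contradiction.
\end{proof}

\begin{prop}\label{prop1}
An equation is of general type if and only if it has an essential pole. An equation of general type is not equivalent to a classical one.
\end{prop}

\begin{proof}
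By Lemma \ref{lem2}, an equation with an essential pole has no solution algebraic over the field of an equation without poles. So it is neither classical nor equivalent to a classical equation. It remains to prove that $T$ is classical when no pole is essential.

Let $S$ be the set of solutions of $T$ in $\Omega=\overline{K(T)}$. Each orbit of $\hbox{Gal}(\Omega/K(T))$ in $S$ defines an irreducible curve $Y\subset T\times T$. For a finite non empty union $S'$ of orbits, the traces $\sum_{\varphi\in S'}\varphi(g)$, $g\in K(T)$, generate over $K$ a differential subfield $K(B)$ of $K(T)$. By Newton's identities each $\varphi(g)$ is algebraic over it, so $B$ is a curve. We will choose $S'$ such that
\begin{equation}\label{eqfix}
K(B)\subset K((s_p^{w(p)}))\quad \hbox{for every pole } p.
\end{equation}
The ramification index of $T\to B$ at a pole $p$ is then a multiple of $w(p)$, and \eqref{eqw} shows that $B$ has no pole. To check \eqref{eqfix} at $p$, we embed $\Omega$ in the algebraic closure of $K((s_p))$.

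Suppose first that some $Y$ contains no pair of poles, and take for $S'$ its orbit. A solution $\varphi\in S'$ is centered at a point $p'$ with $(p,p')\in Y$. This point is not a pole, and it is not invariant by \eqref{eqw}. So $I_{p'}-x$ is a local parameter at $p'$, and $\varphi$ sends it to $s_p^{w(p)}$. This gives \eqref{eqfix}.

Otherwise every $Y$ passes through a pair of poles $(p,p')$, and has there a branch contained in the formal curve $I_p=I_{p'}$. There are finitely many such branches, so $S$ is finite, and we take $S'=S$. As $p$ is not essential, an extension of $\sigma_p$ to the algebraic closure of $K((s_p))$ preserves $\Omega$. It therefore permutes $S$ and fixes the traces, which gives \eqref{eqfix} again.
\end{proof}

\section{Solutions of equations of general type}

Recall that the theory of differentially closed fields has effective quantifier elimination \cite{Sei}, and that the points of a finite set definable over a differential field are algebraic over this field \cite{Mar}. Fix a differentially closed field $\mathbb{K}\supset K$. We will use the following consequence.
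\begin{itemize}
\item[$(*)$] If a first order condition with coefficients in $K$ has finitely many solutions in $\mathbb{K}^r$, then they lie in $K^r$ and can be computed.
\end{itemize}
Indeed, elimination gives their number, and enumerating $K^r$ then finds them. This removes the need for any bound on the dependence in $x$.\\

\noindent\alg{Solutions}\\
\textsf{Input:} An equation $T$ of general type, and a differential field $L$ as in Theorem \ref{thm3}.\\
\textsf{Output:} The solutions of $T$ in $\overline{L}$.
\begin{enumerate}
\item Compute a normal projective model $V$ of $L$, and $\Delta=\sum w(E)E$, where the sum is over the polar prime divisors of $V$.
\item For each pole $p$ of $T$, do
\begin{enumerate}
\item Choose $u\in K(T)\setminus K$ regular outside $p$. Let $\ell$ be its degree and $Q(u,Du)=0$ its irreducible equation.
\item For $m=nW(T),\dots,1$, search with $(*)$ for a separable polynomial
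$$G=Z^m+a_1Z^{m-1}+\dots+a_m,\qquad a_j\in H^0(V,j\ell\Delta),$$
with no root in the ground field, and whose roots all satisfy $Q(z,Dz)=0$. Stop at the first one found.
\item For each root $z$ of $G$, list the embeddings of $K(T)$ in $\overline{L}$ sending $u,Du$ to $z,Dz$.
\end{enumerate}
\item Return all the embeddings listed.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm3}]
We begin with the bound, which we need over any ground field.

\begin{lem}\label{lem3}
Let $K$ be as in section 2 and let $T$ have an essential pole $p$. Put two solutions of $T$ in $\overline{L}$ in the same class if their images have the same algebraic closure. Each class has at most $W(T)$ elements, and solutions from distinct classes are algebraically independent over $K$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem3}]
Fix $\varphi_0$ in a class, identify its image with $K(T)$, and embed $\overline{K(T)}$ in the algebraic closure of $K((s_p))$. A solution $\varphi$ of the class is then centered at some point $p'$. Lemma \ref{lem2}, applied to the solution $\varphi_0$ over the field $\varphi(K(T))$, shows that $p'$ is a pole. By Lemma \ref{lem1}, $\varphi(s_{p'})^{w(p')}=s_p^{w(p)}$. As $p'$ and $\varphi(s_{p'})$ determine $\varphi$, there are at most $W(T)$ possibilities.

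Now let $\varphi_1,\dots,\varphi_r$ be a minimal algebraically dependent family taken from distinct classes. The images of $\varphi_2,\dots,\varphi_r$ generate the function field of $T^{r-1}$, and $\varphi_1$ is algebraic over it. By Lemma \ref{lem2}, some place centered at $p$ for $\varphi_1$ lies above a polar divisor of $T^{r-1}$. Such a divisor is obtained by setting one coordinate, say that of $\varphi_j$, equal to a pole, and it is transverse. By Lemma \ref{lem1}(c), $\varphi_1$ and $\varphi_j$ are in the same class, a contradiction.
\end{proof}

By Proposition \ref{prop1}, $T$ has an essential pole, so there are at most $n$ classes and $nW(T)$ solutions. The pole stays essential over $\mathbb{K}$, because the existence of an algebraic relation of given degree between two power series is a linear problem. So the same bound holds over $\mathbb{K}$.

The unknowns of step 2(b) are the coordinates of the $a_j$ in fixed bases. For a root $z$ of $G$ we have $Dz=-G^D(z)/G_Z(z)$, where $G^D$ is obtained by differentiating the coefficients. The conditions on $G$ are therefore first order conditions. A root outside the ground field which satisfies $Q$ is of the form $\varphi(u)$ for a solution $\varphi$, since derivations extend uniquely to algebraic extensions. Thus only finitely many $G$ are possible over $\mathbb{K}$, $(*)$ applies, and every embedding returned is a solution.

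Let us prove that no solution is missed when $p$ is essential. Let $\varphi$ be a solution, $v$ a place above a prime divisor $E$ with ramification index $e$, and $t$ a local parameter at $p$. If $v(\varphi(u))<0$, then $v$ is centered at $p$, and $E$ is polar by Lemma \ref{lem2}. Looking at the valuation of $\varphi(Dt/t)$, we get $w(p)\,v(\varphi(t))\leq w(v)=e\,w(E)$, and so
$$v(\varphi(u))=-\ell\, v(\varphi(t))\geq -e\,\ell\, w(E).$$
Hence the monic polynomial whose roots are all the distinct $\varphi(u)$ has its coefficients in the spaces of step 2(b). It has the largest possible degree, so it is the one found.
\end{proof}

\section{Reduction of classical equations}

Recall that an equation without poles is isomorphic to $T_0\times_kK$, with $D-\partial$ a regular vector field (see \cite{Mat,MP} and \cite[\S 2]{NNPT}). Such an isomorphism can be found by enumeration. There are three cases.
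\begin{itemize}
\item In genus $0$ we have a Riccati equation. If it is not integrable, it has at most two invariant points, as three of them give a constant cross-ratio.
\item In genus $1$, let $E$ be the elliptic curve $T_0$ and $\omega\neq 0$ a regular form on it. For a point $z$ of $E$ in a differential field, put $\lambda(z)=\omega(Dz)$. This is a group homomorphism, and the equation is the Weierstrass equation $\lambda(z)=a$ with $a\in K$. If there is an invariant point $g$, then $z-g$ is constant and the equation is integrable.
\item In genus at least $2$ we have $D=\partial$, and the equation is integrable.
\end{itemize}

We will also use the following algorithms.
\begin{enumerate}
\item[(A)] One can decide whether a foliation on a smooth projective surface over $k$ has a rational first integral \cite[Theorem 1.3]{HLZ}. This decides integrability of $T$. Indeed $K(T)$ is algebraic over the function field of a surface, stable by $D$, and the minimal polynomial of a constant has constant coefficients.
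\item[(B)] The Galois group of a linear differential system over $k(x)$ is computable \cite{Hru,Feng}. Restricting scalars and taking the identity component gives the Galois group over $K$ of a system with coefficients in $K$. We then know the dimension of its space of solutions in $K$, and find a basis by enumeration.
\item[(C)] For an abelian variety $A$ over $k$, a basis of $\hbox{End}(A)\otimes\mathbb{Q}$ is computable \cite{Lom}, \cite[Lemma 5.3]{HLZ}. Taking products gives the homomorphisms between two abelian varieties.
\item[(D)] The order, finite or not, of a divisor class on a curve over $k$ is computable \cite{Risch}.
\end{enumerate}

Let $\mathcal{S}(T)$ be the $k$-vector space of sections $\xi$ of $\Theta_T(R)$ which commute with $D$. In a basis $\xi_i$ of $H^0(T,\Theta_T(R))$ the condition reads $\sum (\partial c_i)\xi_i+c_i[D,\xi_i]=0$. This is a linear differential system with linear constraints, so $\mathcal{S}(T)$ is computable by (B). The quotient of two of its non zero elements is a constant, so $\dim\mathcal{S}(T)\leq 1$ if $T$ is not integrable.\\

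\noindent\alg{RemovePoles}\\
\textsf{Input:} An equation $T$.\\
\textsf{Output:} An equation $B$ without poles such that $K(B)\subset K(T)$, or ``General type''.
\begin{enumerate}
\item If $T$ has no pole, return $T$. If $T$ is integrable, find a constant $c\notin k$ and return $K(c)$.
\item Set $N=\deg R+1$. If $\mathcal{S}(T)$ contains some $\xi\neq 0$, let $\eta$ be the dual $1$-form on $T$. Spread out $T$, $\eta$ and the polar points of $\eta$ over a curve over $k$. Choose a smooth fibre $C$ on which $\eta$ restricts to a non zero form $\eta_C$.
\begin{enumerate}
\item Suppose $\eta$ has poles $p_i$, all simple, with residues proportional to coprime integers $n_i$. If $\sum n_ip_i$ specializes to a class of finite order $j$ on $C$, replace $N$ by $\max(N,j\sum_{n_i>0}n_i)$.
\item Suppose $\eta$ is regular. If $\eta_C$ is the pullback of a regular form by a map $g$ from $C$ to an elliptic curve, compute one such $g$ and replace $N$ by $\max(N,\deg g)$.
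\end{enumerate}
\item Run the following two searches in parallel.
\begin{enumerate}
\item Enumerate the $u\in K(T)\setminus K$. If $K(u,Du)$ has no pole, return it.
\item At each pole $p$, choose a rational local parameter $t$, of degree $d$. For $M=1,2,\dots$, if no non zero polynomial of degree $\leq Nd$ in each variable vanishes at $(t,\sigma_p(t))$ modulo $t^M$, return ``General type''.
\end{enumerate}
\end{enumerate}

\begin{prop}\label{prop2}
Algorithm \alg{RemovePoles} terminates, and it returns ``General type'' if and only if $T$ is of general type.
\end{prop}

\begin{proof}
Step 2(a) is effective by (D). For step 2(b), the endomorphisms $\psi$ of $\hbox{Jac}(C)$ such that $\psi^*$ maps all regular forms into $k\eta_C$ are given by $\mathbb{Q}$-linear conditions, which we solve with (C). If $g$ exists, $g^*g_*$ is a non zero solution. Conversely, the image of a non zero solution is an elliptic curve, and this provides $g$.

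\begin{lem}\label{lem4}
If $T$ is classical and not integrable, it has a map $f:T\to B$ of degree at most $N$ onto an equation without poles.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem4}]
Take $f:T\to B$ with $B$ without poles. Then $B$ is not integrable, so its genus is $0$ or $1$. By \eqref{eqw}, the ramification of $f$ above the non invariant points of $B$ is exactly $R$. As for first integrals in \cite{Com,HLZ}, either the Riemann--Hurwitz formula concludes or we have a logarithmic or an elliptic pullback.

\textbf{When $B$ has genus $0$ and at most one invariant point.} The ramification above this point is at most $\deg f-1$. Thus
$$-2\leq -2\deg f+\deg R+\deg f-1,$$
and so $\deg f\leq \deg R+1$.

\textbf{When $B$ has genus $0$ and two invariant points.} Putting them at $0,\infty$, we have $K(B)=K(u)$ with $Du=au$, $a\in K$. A root of $u$ satisfies an equation of the same form, so we can assume that $u$ is not a proper power in $K(T)$. The field $u\partial_u$ commutes with $D$, and the divisor of zeros of $du/u$ on $T$ is $R$. So $u\partial_u$ spans $\mathcal{S}(T)$, and $\eta\in k^*du/u$. The divisor of $u$ is then $\pm j\sum n_ip_i$, where $j$ is the order of the class of $\sum n_ip_i$, because $u$ is not a proper power. In characteristic zero, specialization in an abelian scheme is injective on torsion, so $j$ is also the order on $C$. Thus $\deg f=j\sum_{n_i>0}n_i\leq N$.

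\textbf{When $B$ has genus $1$.} Replace $B$ by its largest unramified cover through which $f$ factors. This cover has no pole by \eqref{eqw}, and now $f^*:E\to\hbox{Jac}(T)$ is injective. The field dual to $\omega$ commutes with $D$. As $B$ has no invariant point, the divisor of $f^*\omega$ is $R$, and so $\eta\in k^*f^*\omega$.

A homomorphism of abelian varieties extends to their abelian schemes over a smooth curve. So $f$ specializes to a map $f_C:C\to E$ of the same degree, with $\eta_C\in k^*f_C^*\omega$. The map $f_C^*$ is still injective, as specialization is injective on torsion. Equivalently, $\hbox{Jac}(C)\to E$ has a connected kernel. The kernel of the homomorphism induced by $g$ has the same tangent space $\ker\eta_C$, so $g$ factors through $f_C$. Thus $\deg f\leq\deg g\leq N$.
\end{proof}

Assume $T$ is classical and step 3 is reached. By \eqref{eqw}, a differential subfield of a field without poles has no pole, so search (a) stops. Take $f$ as in Lemma \ref{lem4}. For a pole $p$, the point $f(p)$ has weight $1$, so $K(B)\subset K((s_p^{w(p)}))$ is fixed by $\sigma_p$. The field generated by $K(T)$ and $\sigma_p(K(T))$ then has degree at most $N$ over each of them. So $t,\sigma_p(t)$ satisfy a relation of degree $\leq Nd$ in each variable, and search (b) never stops.

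Assume $T$ is of general type. Search (a) never stops. At an essential pole, the polynomials vanishing modulo $t^M$ form a decreasing sequence of finite dimensional spaces with zero intersection, so search (b) stops.
\end{proof}

\section{Equivalence}

We first describe the relations between two equations $B_1,B_2$ without poles.

Two Riccati equations are the projectivizations of two linear systems of rank $2$. Let $G\subset PGL_2(k)\times PGL_2(k)$ be the image of the Galois group over $K$ of their direct sum. It is connected, and computable by (B). By Picard--Vessiot theory \cite{PS}, a fundamental matrix gives a bijection between the $D$-invariant curves of $B_1\times B_2$ and the $G$-invariant curves of $\mathbb{P}^1\times\mathbb{P}^1$, preserving bidegrees. Moreover $B_i$ is integrable if and only if the $i$-th projection of $G$ is trivial.

For two Weierstrass equations $\lambda_i(z_i)=a_i$ on elliptic curves $E_i$, put $\Lambda_i=\lambda_i(E_i(K))$. This is a $\mathbb{Q}$-vector space, as $E_i(K)$ is divisible. For $\psi\in\hbox{Hom}(E_1,E_2)\otimes\mathbb{Q}$, define $c_\psi\in k$ by $\psi^*\omega_2=c_\psi\omega_1$. We will test the condition
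\begin{equation}\label{eqell}
a_2-c_\psi a_1\in\Lambda_2.
\end{equation}
Choose a smooth projective curve $\Gamma$ with $x,a_1,a_2\in k(\Gamma)$. If $\lambda_2(g)\in k(\Gamma)$, the sum of the conjugates of $g$ over $k(\Gamma)$ is a morphism $\Gamma\to E_2$, whose image by $\lambda_2$ is a positive multiple of $\lambda_2(g)$. Thus $(\Lambda_2\cap k(\Gamma))dx$ is the $\mathbb{Q}$-span of the pullbacks of $\omega_2$ by $\hbox{Hom}(\hbox{Jac}(\Gamma),E_2)$. By (C), condition \eqref{eqell} is then a computable system of linear equations over $\mathbb{Q}$ in the unknown $\psi$.\\

\noindent\alg{Equivalence}\\
\textsf{Input:} Two equations $T_1,T_2$.\\
\textsf{Output:} ``Yes'' if they are equivalent, else ``No''.
\begin{enumerate}
\item Apply \alg{RemovePoles} to both. If one of them, say $T_1$, is of general type, return ``Yes'' if \alg{Solutions}$(T_1,K(T_2))$ is not empty, else ``No''.
\item Let $B_1,B_2$ be the equations obtained. If both are integrable return ``Yes'', and if exactly one is return ``No''.
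\item If their genera differ, return ``No''.
\item In genus $0$, return ``Yes'' if $G$ has in $\mathbb{P}^1\times\mathbb{P}^1$ an orbit of dimension one which is not contained in a fibre of either projection, else ``No''.
\item In genus $1$, return ``Yes'' if \eqref{eqell} has a solution $\psi\in\hbox{Hom}(E_1,E_2)\otimes\mathbb{Q}$, else ``No''.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm1}]
Step 1 is correct by Proposition \ref{prop2} and Theorem \ref{thm3}. After it, $T_i$ is equivalent to $B_i$. Integrability does not change under finite extensions, and an integrable equation is equivalent to $y'=0$. This justifies step 2, and we now assume that neither $B_i$ is integrable.

An equivalence is the same as an irreducible $D$-invariant curve $Y\subset B_1\times B_2$ dominating both factors. If both genera are $0$, it corresponds to an irreducible $G$-invariant curve dominating both factors. As the projections of $G$ are not trivial, such a curve is the closure of an orbit. The condition of step 4 is thus the right one, and it is decidable by elimination over $k$.

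Assume that $B_2$ has genus $1$ and that $Y$ exists. As $B_2$ has no invariant point, \eqref{eqw} shows that every place $v$ of $K(Y)$ lies above points of weight $1$ of both $B_1$ and $B_2$. By Lemma \ref{lem1}, both $K(B_i)$ are contained in $K((I_v-x))$, and therefore so is $K(Y)$. Hence $w(v)=1$, and the normalization of $Y$ is unramified over both factors. Thus $B_1$ also has genus $1$, which justifies step 3.

The curve $Y$ has geometric genus $1$, so it is a translate of an elliptic subgroup of $E_1\times E_2$, and such a subgroup is defined over $k$. On $Y$ we then have a relation
$$mz_2=\psi_0(z_1)+g,\qquad m\geq 1,\quad \psi_0\in\hbox{Hom}(E_1,E_2),\quad g\in E_2(K).$$
Applying $\lambda_2$ gives \eqref{eqell} with $\psi=\psi_0/m$. Conversely, assume \eqref{eqell}. Then $\psi\neq 0$, since $B_2$ has no invariant point. Write $\psi=\psi_0/m$ and choose $g$ with $\lambda_2(g)=m(a_2-c_\psi a_1)$. The relation above defines a point $z_2$, transcendental over $K$ and algebraic over $K(B_1)$, with $\lambda_2(z_2)=a_2$. This is an equivalence, which justifies step 5.
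\end{proof}

\section{Strict equivalence}

Call an equation \emph{trivial} if it is isomorphic to $(T_0\times_kK,\partial)$. For an equation without poles this is decidable. It always holds in genus at least $2$, it means $a\in\Lambda=\lambda(E(K))$ in genus $1$, and it means that the projective Galois group is trivial in genus $0$.\\

\noindent\alg{StrictEquivalence}\\
\textsf{Input:} Two equations $T_1,T_2$.\\
\textsf{Output:} ``Yes'' if they are strictly equivalent, else ``No''.
\begin{enumerate}
\item If their genera differ, or if exactly one of them has a pole, return ``No''.
\item If $T_1$ has a pole $p$, choose $u_1,u_2\in K(T_1)$ regular outside $p$, of coprime degrees $\ell_1,\ell_2$. For each pole $p'$ of $T_2$, search with $(*)$ for functions $\tilde{u}_i\in H^0(T_2,\ell_ip')$, outside the ground field, which satisfy the algebraic relation between $u_1,u_2$ and the equations expressing $Du_1,Du_2$. Return ``Yes'' if some are found, else ``No''.
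\item Otherwise return ``Yes'' exactly in the following cases.
\begin{enumerate}
\item The genus is $0$ and the graph of some element of $PGL_2(k)$ is $G$-invariant.
\item The genus is $1$ and \eqref{eqell} holds for one of the finitely many isomorphisms $\psi:E_1\to E_2$ of elliptic curves.
\item The genus is at least $2$ and the two curves over $k$ are isomorphic.
\end{enumerate}
\end{enumerate}

\noindent\alg{Autonomous}\\
\textsf{Input:} An equation $T$.\\
\textsf{Output:} ``Yes'' if it is autonomous, else ``No''.
\begin{enumerate}
\item If $T$ has a pole, search for $\xi\in\mathcal{S}(T)$ such that $D-\xi$ has no pole. Return ``Yes'' if $\xi$ exists and $(T,D-\xi)$ is trivial, else ``No''.
\item If the genus is at least $2$, return ``No''.
\item In genus $1$, return ``Yes'' if there is $c\in k^*$ such that $(a-c)dx$ is regular on $\Gamma$ and $a-c\in\Lambda$, else ``No''.
\item In genus $0$, return ``Yes'' if $T$ is trivial. Else, if the projective Galois group is a torus, write $T$ as $Du=au$ and search for $c\in k^*$ such that $(a-c)dx$ has at most simple poles. If $c$ exists, return \alg{StrictEquivalence}$(T,\,y'=cy)$. In all other cases return ``No''.
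\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with \alg{StrictEquivalence}. An isomorphism preserves the genus and the weights, which justifies step 1 and shows that it gives functions $\tilde{u}_i$ as in step 2. Conversely, $u_1,u_2$ generate $K(T_1)$ because their degrees are coprime, so such functions define a solution $\varphi$ of $T_1$ in $K(T_2)$. As $\deg\tilde{u}_1\leq\deg u_1$, it is an isomorphism. By Lemma \ref{lem1}, $\varphi(s_p)/s_{p'}$ is a $w(p)$-th root of unity. There are thus finitely many $\varphi$, also over $\mathbb{K}$, and $(*)$ applies.

In step 3(a), the isomorphisms are the invariant irreducible curves of bidegree $(1,1)$, and the condition is decidable by elimination. In step 3(b), an isomorphism of curves over $K$ is of the form $z\mapsto\psi(z)+g$, and it respects the equations if and only if $a_2=c_\psi a_1+\lambda_2(g)$. In step 3(c), every isomorphism is defined over $k$ and so commutes with $\partial$. Its existence is the projective equivalence of the tricanonical models.

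We now consider \alg{Autonomous}, and first assume that $T$ has a pole $p$. The condition on $\xi$ in step 1 is affine linear over $k$. It has at most one solution. Indeed, the difference $\chi$ of two solutions is a regular vector field commuting with $D$. Then $\chi(I_p)$ is a constant, and it vanishes at $p$ because $I_p-x$ has order $w(p)\geq 2$. By Lemma \ref{lem1}(a) it is zero, and so $\chi=0$.

If $T=(T_0\times_kK,\partial+\xi_0)$, then $\xi_0$ is this solution, and $D-\xi_0$ is trivial. Conversely, if $D-\xi$ is trivial, its field of constants is $k(T_0)$. As $\xi$ commutes with $D-\xi$, it preserves $k(T_0)$. It is not zero since $D$ has a pole, so $T$ is autonomous.

If $T$ has no pole, $\xi_0$ must be a non zero regular vector field, which is impossible in genus at least $2$. In genus $1$, the criterion of step 3(b) above shows that $T$ is autonomous if and only if $a-c\in\Lambda$ for some $c\in k^*$. The forms in $\Lambda\,dx$ are regular and $dx$ is not, so there is at most one candidate $c$.

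In genus $0$, the autonomous equations without poles are $y'=1$, which is trivial, and $y'=cy$ with $c\in k^*$, whose group is a torus. An isomorphism from $Du=au$ to the latter preserves the two invariant points. After possibly changing $y$ into $1/y$ and $c$ into $-c$, it is $u=gy$ with $g\in K^*$. Then $(a-c)dx=dg/g$ has at most simple poles. As $dx$ has a pole of order at least $2$, this determines $c$.
\end{proof}

\section{Examples}

\noindent
\textbf{Abel equations}\\
Consider two equations $y'=a_3y^3+a_2y^2+a_1y+a_0$ with $a_3\neq 0$, both of general type. Their only pole is $\infty$. It has weight $2$, and it is essential by Proposition \ref{prop1}. By Lemmas \ref{lem1} and \ref{lem2}, an equivalence sends the parameter $s_\infty$ of the first equation to $\pm s_\infty$ for the second. If both signs occurred, $\sigma_\infty$ would be algebraic. So $T_1$ has at most one solution in $\overline{K(T_2)}$, which then lies in $K(T_2)$, and symmetrically. Two such equations are therefore equivalent if and only if they are related by an affine change $y\mapsto\alpha y+\beta$ with $\alpha,\beta\in K$.\\

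\noindent
\textbf{The family $y'=y^3+cx$, $c\in k^*$}\\
This equation has a formal solution $\hat{y}=-(cx)^{1/3}+\dots$ in Puiseux series at infinity. Expanding a first integral in powers of $y-\hat{y}$, its lowest term of non zero degree $j$ would have a coefficient $h$ with $h'/h=-3j\hat{y}^2$. This is impossible since $h'/h=O(1/x)$, so the equation is not integrable.

A field $(v_3y^3+v_2y^2+v_1y+v_0)\partial_y$ commutes with $D$ when
$$v_2=0,\quad v_3'=2v_1,\quad v_0=cxv_3,\quad v_1'=0,\quad v_0'+cxv_1=0.$$
These relations give $v_3=-3xv_1$, and then all $v_i$ vanish. Thus $\mathcal{S}(T)=0$, the equation is not autonomous, and $N=2$.

Substitution shows that $y\mapsto\alpha y+\beta$ relates the equations with parameters $c,\tilde{c}$ only if $\beta=0$, $\alpha=\pm 1$ and $\tilde{c}=\alpha c$. A map of degree $2$ onto an equation without poles would give an affine involution preserving the equation, and there is none. By Lemma \ref{lem4} the equation is of general type. Hence two members of the family are equivalent if and only if $\tilde{c}=\pm c$. By Lemma \ref{lem3}, distinct transcendental solutions of one member are algebraically independent over $K$.\\

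\noindent
\textbf{A classical equation with a large transformation}\\
For coprime positive integers $m,n$, the equation
$$y'=\frac{y(y-1)}{y-\mu},\qquad \mu=\frac{m}{m+n},$$
has a single pole, of weight $2$. The form $\eta$ is $\mu\,dy/y+(1-\mu)\,dy/(y-1)$, and step 2(a) of \alg{RemovePoles} gives $N=m+n$. The function $u=y^m(y-1)^n$ satisfies $u'=(m+n)u$. The equation is thus equivalent to $y'=y$, but not strictly equivalent to it.

\section{Conclusion}

Equivalence, strict equivalence and autonomy are decidable for all first order algebraic differential equations over $\overline{\mathbb{Q}(x)}$. In general type, the degree in $y$ of a relation is controlled by the weights of the poles alone. In the classical case it depends on arithmetic data, through residues, torsion orders and isogenies. We have not estimated the complexity: the algorithms use differential elimination, Galois groups and several enumerations, and are not meant to be practical in this form. We have also kept the independent variable fixed, and considered only transcendental solutions. The computation of the isolated algebraic solutions, also raised in \cite{NNPT}, is not treated here.

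\end{document}
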